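\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cont}{cont}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\calS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hecke's bound for Siegel modular forms]
{Hecke's bound and Fourier coefficients of non-cuspidal Siegel modular forms}
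\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Fourier coefficients of Siegel modular forms of any degree $n$, any integral or
half-integral weight $k$, and any level, without assuming cuspidality. For $k\ge n+1/2$, we obtain
the exact exponent of growth of every form that is not a cusp form. For $k\le n+1$, we determine
which forms satisfy Hecke's bound, completing the answer to a question of Kohnen: all of them do
when $k<n+1$, and exactly those with vanishing constant terms do when $k=n+1$.
\end{abstract}

\maketitle

\section{Introduction}

Many arithmetic applications of modular forms rest on estimates for their Fourier coefficients.
For elliptic modular forms of integral weight $k$, the basic picture is simple. The coefficients
of a cusp form satisfy Hecke's bound $a(m)\ll m^{k/2}$, and the coefficients of an Eisenstein
series are divisor sums of size roughly $m^{k-1}$. Thus Hecke's bound holds for all forms of
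weight $1$, it holds only for cusp forms when $k>2$, and in weight $2$ the Eisenstein series miss
it by a factor such as $\sum_{t|m}1/t$.

For a Siegel modular form $F$ of degree $n$ and weight $k$, Hecke's bound is the estimate
\begin{equation}
a(T)\ll(\det T)^{k/2}\quad\text{for all }T>0.\tag{1.1}
\end{equation}
Again it holds for cusp forms, and for these it has often been improved (see, e.g., Kitaoka
\cite{Ki2} and Wang and Yi \cite{WY} for degree $2$, and B\"ocherer and Kohnen \cite{BK1} for
general degree). Forms that are not cuspidal are harder to control. The elementary bound for them
is only $(\det T)^k$, and in small weight the Eisenstein series that should account for their
behavior at the boundary diverge. Using Siegel's generalized Farey dissection, Raghavan \cite{Ra}
obtained estimates of the expected order $(\det T)^{k-(n+1)/2}$ when $k>n+1$ and the successive
minima of $T$ are comparable. Kitaoka removed the restriction on $T$ in degree $2$ and for large
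weights (see \cite{Ki3}), and in \cite{Ki1} he proposed using Kloosterman's method to go further.

In \cite{Ko}, Kohnen asked whether Hecke's bound distinguishes the cusp forms. For Siegel modular
forms this was taken up by Kohnen and Martin \cite{KM} in degree $2$, and by B\"ocherer and Das
(\cite{BD1}, \cite{BD2}), who used Hecke eigenvalues to treat large weights in all degrees.
B\"ocherer and Kohnen \cite{BK2} then showed that for integral $k>n+1$ and any congruence subgroup,
a bound $a(T)\ll(\det T)^{\alpha}$ with $\alpha<k-(n+1)/2$ forces $F$ to be a cusp form. Recently
Das \cite{Da} proved this for all $k\in\frac12\Z$ with $k\ge n/2$. These results answer Kohnen's
question when $k>n+1$. When $k\le n+1$ we have $k/2\ge k-(n+1)/2$, so they say nothing about (1.1).

In this paper we settle the remaining weights, by proving upper bounds that hold for all Siegel
modular forms on congruence subgroups and all $T>0$. In \S3 we construct a smooth replacement for
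the Farey dissection, in which only matrices
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in Sp_n(\Z)$ with $\det C\not=0$ occur.
The weights of this dissection have a sum $E$ that is not bounded away from zero. However, once $F$
has been localized to positive definite frequencies, it can be divided by $E$ at no cost
(Proposition 3.2). This is what gives us uniformity in the shape of $T$. In \S4 we combine the
dissection with an average bound for matrix Kloosterman sums (Proposition 4.1) to prove our main
estimate (Theorem 4.2). With $\cont T$ the content of $T$, it gives
$$a(T)\ll\begin{cases}
(\det T)^{k/2-1/4+\eps}&\text{if $k\le n+1/2$,}\\
(\det T)^{k/2}\prod_{p|\cont T}(1+1/p)&\text{if $k=n+1$,}\\
(\det T)^{k-(n+1)/2}&\text{if $k\ge n+3/2$}\end{cases}$$
(Corollary 4.3). When $k\ge n+1$ and the constant term of $F$ vanishes at every cusp, it gives
$$a(T)\ll(\det T)^{k-(n+1)/2}(\min T)^{(2n+1-2k)/4+\eps}$$
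(Corollary 4.4). Applied to theta series, this extends Kloosterman's theorem on quaternary forms to
representations of forms in $n$ variables by forms in $2n+2$ variables.

In \S5 we show that (1.1) holds for every $F$ when $k<n+1$, and that when $k=n+1$ it holds if and
only if the constant term of $F$ vanishes at every cusp (Theorem 5.2). For the ``only if" we follow
\cite{BD1} in using Hecke operators to detect growth, and we evaluate them on coprime symmetric
pairs, as Walling \cite{Wal} does for Eisenstein series. Consequently, for $n\ge2$, Hecke's bound
characterizes the cusp forms of weight $k$ at all levels exactly when $k>n+1$. We also find that
for $k\ge n+1/2$, every form that is not a cusp form has exponent of growth exactly $k-(n+1)/2$
(Corollary 5.3). For $k\le n$ we do not claim that our exponent is optimal.

Smooth versions of Kloosterman's method in one variable are well known (see, e.g., \cite{DFI}).
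Note also that for primitive representations by quadratic forms, Einsiedler, Lindenstrauss,
Mohammadi and Wieser \cite{ELMW} have obtained an asymptotic formula in as few as $n+3$ variables,
saving an unspecified power of $\min T$. Their method is dynamical and uses the orthogonal group of
the representing form.

\bigskip
\section{Notation and growth of modular forms}
\smallskip

Fix $n,N\in\Z_+$ with $4|N$, and $k\in\frac12\Z$ with $k>0$; set $d=n(n+1)/2$. We write
$\Sym(\mathcal O)$ for the symmetric $n\times n$ matrices over a ring $\mathcal O$. For matrices,
$Y[V]={}^tVYV$, $e(X)=\exp(2\pi i\tr X)$, and $\|X\|$ is the Euclidean norm. Inequalities between
symmetric matrices are inequalities of quadratic forms. For $Y>0$ and $0\le r\le n$, set
$$\vartheta(Y)=\sum_{x\in\Z^n}\exp(-\pi Y[x]),\qquad
\mu_r(Y)=\min\{\det Y[V]:\ V\in\Z^{n,r},\ \rank V=r\ \}.$$
So $\mu_0(Y)=1$, $\mu_1(Y)=\min Y$, and $\mu_n(Y)=\det Y$. Recall that if $Y$ is Minkowski reduced
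with diagonal part $y=\diag(y_1,\ldots,y_n)$, then $Y\asymp y$ and $\mu_1(Y)=y_1\le\cdots\le y_n$.

Let $G=Sp_n(\R)$ and $\Gamma=Sp_n(\Z)$. Let $\Gamma(N)$ be the principal congruence subgroup, and
$\Gamma_{\infty}$ the subgroup of $\Gamma$ with lower left block $0$. Set
$$u(X)=\begin{pmatrix}I&X\\0&I\end{pmatrix},\qquad
m(V)=\begin{pmatrix}V&0\\0&{}^tV^{-1}\end{pmatrix},$$
and for $g=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in G$, set
$$Y(g)=\Im\, g(iI)=(C\,{}^tC+D\,{}^tD)^{-1}.$$

Let $\widetilde G$ be the group of pairs $(g,j)$ where $g\in G$ and $j$ is a holomorphic square
root of $\det(CZ+D)$ on the Siegel upper half-space. It acts in weight $k$ by
$F|(g,j)(Z)=j(Z)^{-2k}F(gZ)$. We lift $u(X)$, and $m(V)$ with $\det V>0$, by taking $j>0$, and we
regard functions on $G$ as functions on $\widetilde G$. Let $\widetilde\Gamma$ be the preimage of
$\Gamma$. With $\theta(Z)=\sum_{x\in\Z^n}e(Z[x])$, set
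$$\Gamma^*=\{(\gamma,\theta(\gamma Z)/\theta(Z)):\ \gamma\in\Gamma(N)\ \}\subseteq\widetilde\Gamma.$$
It is classical that the series $\sum_{x\in v+\Z^n}e(Z[x])$, $v\in\frac12\Z^n$, span a space that
is stable under $\widetilde\Gamma$ in weight $1/2$, and that they have the same multiplier on
$\Gamma(4)$ (see \cite{Ig}). Thus $\Gamma^*$ consists of the elements over $\Gamma(N)$ that act
trivially on this space, and so it is normal in $\widetilde\Gamma$. It contains $u(X)$ for
$X\in N\Sym(\Z)$. We write $\G$ for the finite group $\widetilde\Gamma/\Gamma^*$.

Let $\M_k(N)$ be the space of holomorphic functions that are invariant under $\Gamma^*$ in weight
$k$ (and holomorphic at the cusps when $n=1$). Every Siegel modular form of weight $k$ on a
congruence subgroup, with or without a Dirichlet character, lies in $\M_k(N)$ for some $N$. Let $\T$
be the lattice of symmetric $T$ with $NT$ half-integral. Each $F\in\M_k(N)$ has an expansion
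$$F(Z)=\sum_{T\in\T,\ T\ge0}a(T)e(TZ).$$
For $T\not=0$, $\cont T$ denotes the largest $q\in\Z_+$ so that $T\in q\T$.

\smallskip\noindent
{\bf Definition.} For $0\le r\le n$, we say $F\in\M_k(N)$ has \emph{rank at least $r$} if for all
$\gamma\in\widetilde\Gamma$, the Fourier coefficients of $F|\gamma$ vanish at all matrices of rank
less than $r$. So every form has rank at least $0$, rank at least $1$ means that the constant term
vanishes at every cusp, and rank at least $n$ means that $F$ is a cusp form.
\smallskip

By reduction theory (see \cite{Kl}), every $g\in\widetilde G$ can be written as
\begin{equation}
g=\gamma\, m(y^{1/2})\,\omega,\qquad y=\diag(y_1,\ldots,y_n),\quad 1\le y_1\le\cdots\le y_n,\tag{2.1}
\end{equation}
with $\gamma\in\widetilde\Gamma$ and $\omega$ in a fixed compact set.

Fix $r$. We measure height by
$$H(g)=\max|v_1g\wedge\cdots\wedge v_{n-r}g|^{-1},$$
where $v_1,\ldots,v_{n-r}$ vary over linearly independent rows in $\Z^{1,2n}$ (and $H=1$ when
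$r=n$). For $\gamma\in\Gamma$ and $g,g'\in G$ we have
\begin{equation}
H(\gamma g)=H(g),\qquad H(gg')\le\|g'\|^nH(g).\tag{2.2}
\end{equation}
For $\xi$ in the Lie algebra of $G$, we write $\xi f(g)=\frac{d}{dt}f(g\exp t\xi)|_{t=0}$, and $\D$
always denotes an element of the algebra generated by these operators and the identity. Let $\A$ be
the space of smooth functions $f$ on $\Gamma^*\backslash\widetilde G$ so that
$$\D f\ll_{\D}H^k\quad\text{for every }\D.$$
This space is stable under each $\D$ and under left translation by $\widetilde\Gamma$.

Implied constants may depend on $n,k,N$, on the functions and operators under discussion, and on
fixed parameters such as $\eps$. They never depend on $T$ or on the point of $\widetilde G$.

\begin{prop}
Suppose $F\in\M_k(N)$ has rank at least $r$. Then $\phi(g)=(F|g)(iI)$ lies in $\A$.
\end{prop}

\begin{proof}
Write $g$ as in (2.1). Then $|\phi(g)|\asymp(\det y)^{k/2}|(F|\gamma)(Z)|$ for a point $Z$ with
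$\Im Z\asymp y$. There are finitely many functions $F|\gamma$, and they are bounded at such points.

Suppose $r\ge1$. If $S\in\T$, $S\ge0$ and $\rank S\ge r$, then at least $r$ diagonal entries of $S$
are nonzero, so $\tr(Sy)\ge\frac12(\tr S+y_r/N)$. Hence the Fourier expansion gives
$(F|\gamma)(Z)\ll\exp(-\delta y_r)$ for some $\delta>0$. So for any $r\ge0$,
$$\phi(g)\ll(y_{r+1}\cdots y_n)^{k/2}\ll H(g)^k,$$
where the second inequality follows from (2.2) by taking the $v_i$ to be the last $n-r$ standard
basis vectors.

By (2.2), this bound shows that the holomorphic function $F|g$ is $O(H(g)^k)$ on a fixed
neighborhood of $iI$. Since $\phi(gg')=((F|g)|g')(iI)$, the number $\D\phi(g)$ is a fixed linear
combination of partial derivatives of $F|g$ at $iI$. Cauchy's estimates complete the proof.
\end{proof}

\bigskip
\section{Defining a smooth Farey dissection}
\smallskip

Fix an integer $L>4n^2$. For $g\in G$ with lower left block $C$, set
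$$\tau(g)=(\det C)^2\det Y(g),\qquad w(g)=\tau(g)^L\,\vartheta(Y(g))^{-L}.$$
The function $\tau$ is smooth and left invariant under all $u(X)$ and $m(V)$. These generate a
cocompact subgroup of $G$, so each $\D\tau$ is bounded. The function $w$ is left invariant under
$\Gamma_{\infty}$ and all $u(X)$, and it vanishes when $\det C=0$. Set
$$E(g)=\sum_{\gamma\in\Gamma_{\infty}\backslash\Gamma}w(\gamma g).$$
By Lemma 6.1(c), $\D w(g)\ll\vartheta(Y(g))^{-L}$. Hence by Lemma 6.3, $E$ is a smooth function on
$\Gamma\backslash G$ and each $\D E$ is bounded.

To describe where $E$ is small, take $y$ as in (2.1) and
$\omega=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in G$, and set
$$\rho(y,\omega)=\min\{|Cx|+|y^{-1/2}Ax|:\ x\in\R^n,\ |x|=1\ \}.$$
This is positive since $\omega$ is invertible, and it is bounded when $\omega$ is bounded.

\begin{prop}
For $\omega$ in a compact set, we have
$$E(m(y^{1/2})\omega)\gg\rho(y,\omega)^{4nL}.$$
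In particular, $E$ is positive everywhere.
\end{prop}

\begin{proof}
Set $g=m(y^{1/2})\omega$. For $J\subseteq\{1,\ldots,n\}$, let $\gamma_J\in\Gamma$ act as
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ on the coordinates $j,n+j$ for each
$j\in J$, and trivially on the others. Then $\gamma_Jg=m(y_J^{1/2})\gamma_J\omega$, where $y_J$ is
obtained from $y$ by inverting the $y_j$ with $j\in J$.

Let $p_J$ be the determinant of the matrix whose $j$th row is that of $A$ for $j\in J$ and that of
$C$ for $j\not\in J$. We have $\tau(\gamma_Jg)=\tau(\gamma_J\omega)\asymp p_J^2$. Also
$Y(\gamma_Jg)\asymp y_J$, so $\vartheta(Y(\gamma_Jg))\ll\prod_{j\in J}y_j^{1/2}$ by Lemma 6.1(b).
Since $y_j\ge1$, we get
$$E(g)\ge w(\gamma_Jg)\gg\Big(|p_J|\prod_{j\in J}y_j^{-1}\Big)^{2L}.$$
With $W=C+iy^{-1}A$, expanding by rows gives
$$\det W=\sum_Ji^{|J|}p_J\prod_{j\in J}y_j^{-1}.$$
Hence $E(g)\gg|\det W|^{2L}\ge\sigma^{2nL}$, where $\sigma\ll1$ is the least singular value of $W$.

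Take $z\in\C^n$ with $|z|=1$ and $|Wz|=\sigma$. Since ${}^tAC$ is real and symmetric,
$$|y^{-1/2}Az|^2=\Im\big({}^t(A\overline z)\,Wz\big)\ll\sigma,$$
and then $|Cz|\le\sigma+|y^{-1}Az|\ll\sigma^{1/2}$. The real and imaginary parts of $z$ satisfy the
same bounds, and one of them has length at least $1/2$. So $\rho(y,\omega)\ll\sigma^{1/2}$, and the
proposition follows.
\end{proof}

Let $\calS$ be the space of Schwartz functions $h$ on $\Sym(\R)$ whose Fourier transform
$$\widehat h(\eta)=\int h(X)e(\eta X)\,dX$$
has compact support in the cone $\eta>0$. We call a subset of $\calS$ \emph{bounded} if the
$\widehat h$ are supported in a common compact subset of this cone, and their derivatives of each
order are uniformly bounded. For $f\in\A$ and $h\in\calS$, set
$$f*h(g)=\int_{\Sym(\R)}f(gu(X))h(X)\,dX.$$

\begin{prop}
For $f\in\A$ and $h\in\calS$, we have $(f*h)/E\in\A$.
\end{prop}

\begin{proof}
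We claim that for each integer $\ell\ge0$ and each $f\in\A$,
\begin{equation}
f*h(m(y^{1/2})\omega)\ll\rho(y,\omega)^{\ell}\,H(m(y^{1/2}))^k,\tag{3.1}
\end{equation}
uniformly for $y$ as in (2.1), $\omega$ in any compact subset of $\widetilde G$, and $h$ in any
bounded subset of $\calS$.

Note first that for $\xi$ in the Lie algebra, $u(-X)\xi u(X)$ is a polynomial in $X$. Hence
$\D(f*h)$ is a finite sum of terms $f_i*(p_ih)$, where $f_i\in\A$ and the polynomials $p_i$ do not
depend on $h$. Multiplication by a polynomial preserves bounded subsets of $\calS$. So once the
claim holds for some $\ell$, the bound (3.1) also holds for every $\D(f*h)$.

For $\ell=0$ the claim follows from (2.2). Suppose it holds for $\ell$. Fix $y$ and $\omega$; write
$$\rho=\rho(y,\omega),\quad g=m(y^{1/2})\omega,\quad H_y=H(m(y^{1/2})),$$
and take a unit vector $x$ attaining the minimum $\rho$. Define $h_x$ by
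$$\widehat h_x(\eta)=\frac{\widehat h(\eta)}{2\pi i\,\eta[x]}.$$
As $\eta[x]$ is bounded below on the support of $\widehat h$, the functions $h_x$ lie in a bounded
subset of $\calS$. Set $f'=f*h_x$ and
$\xi(X)=\left(\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\right)$. Integration by parts gives
$$f*h=\xi(x\,{}^tx)f'.$$
With $z=Ax$, we have $|z_i|\le\rho y_i^{1/2}$ and
$$\omega\,\xi(x\,{}^tx)\,\omega^{-1}
=\begin{pmatrix}Ax\\Cx\end{pmatrix}\begin{pmatrix}-{}^t(Cx)&{}^t(Ax)\end{pmatrix}
=\xi(z\,{}^tz)+O(\rho).$$
For $i\le j$, let $I_{ij}$ be the symmetric matrix with $1$ in positions $(i,j)$, $(j,i)$ and $0$
elsewhere, and set
$$\Psi_{ij}(t)=f'(m(y^{1/2})u(tI_{ij})\omega).$$
Applying the induction hypothesis to the first derivatives of $f'$, we get
\begin{equation}
f*h(g)=\sum_{i\le j}z_iz_j\Psi_{ij}'(0)+O(\rho^{\ell+1}H_y^k).\tag{3.2}
\end{equation}

For $|t|\le N$, the element $u(tI_{ij})\omega$ lies in a compact set and has left blocks
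$A+tI_{ij}C$ and $C$, so $\rho(y,u(tI_{ij})\omega)\ll\rho$. Thus the induction hypothesis gives
$\Psi_{ij}''(t)\ll\rho^{\ell}H_y^k$ for such $t$. On the other hand, $f'$ is left invariant under
$u(NI_{ij})$, so $\Psi_{ij}$ has period $N(y_iy_j)^{-1/2}\le N$. Since $\Psi'_{ij}$ has mean $0$
over a period,
$$\Psi'_{ij}(0)\ll(y_iy_j)^{-1/2}\rho^{\ell}H_y^k.$$
So the sum in (3.2) is $O(\rho^{\ell+2}H_y^k)$, which proves the claim for $\ell+1$.

Now apply (3.1) to the finitely many left translates of $f$ by $\widetilde\Gamma$. By (2.1), (2.2)
and Proposition 3.1, we obtain $\D(f*h)\ll E^{\ell}H^k$ on $\widetilde G$, for all $\D$ and $\ell$.
The derivatives of $E$ are bounded, so each derivative of $1/E$ is bounded by a constant times a
power of $1/E$. The product rule now yields the result.
\end{proof}

\bigskip
\section{Upper bounds for Fourier coefficients}
\smallskip

Throughout this section, $T\in\T$ is positive definite. We let $C$ vary over representatives, with
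$c=\det C>0$, for the classes $GL_n(\Z)C$ of nonsingular integral $n\times n$ matrices. For each
$C$, fix a lift $\iota_C\in\widetilde G$ of
$\left(\begin{smallmatrix}0&-{}^tC^{-1}\\C&0\end{smallmatrix}\right)$. For $P,R\in\Sym(\Q)$, the
element $\gamma(P,R)=u(P)\iota_Cu(R)$ lies over
\begin{equation}
\begin{pmatrix}PC&PCR-{}^tC^{-1}\\C&CR\end{pmatrix},\tag{4.1}
\end{equation}
and every element of $\Gamma$ with lower left block $C$ has this form for a unique pair $(P,R)$.

Let $\X(C)$ be the finite set of pairs $(P,R)$, each entry taken modulo $N\Sym(\Z)$, for which (4.1)
is integral. For such a pair, $R$ determines $P$ modulo $\Sym(\Z)$, and the class of $\gamma(P,R)$
in $\G$ is well-defined. For $\beta\in\G$ and $S\in\T$, set
$$K_{\beta}(S,T;C)=\sum_{\substack{(P,R)\in\X(C)\\ \gamma(P,R)\in\beta}}e(SP+TR),\qquad
\K(T;C)=\max_{\beta,S}|K_{\beta}(S,T;C)|.$$

Define $\X_p(C)$ as we did $\X(C)$, with $\Q_p,\Z_p$ in place of $\Q,\Z$. By the Chinese Remainder
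Theorem, $\X(C)=\prod_p\X_p(C)$, and $\X_p(C)$ has one element when $p\nmid Nc$. Correspondingly we
have $e=\prod_pe_p$ on $\Q$, with $e_p$ a character of $\Q_p/\Z_p$.

Let $\Pi(C)$ be the set of primes $p\nmid N$ with $p\parallel c$. For $p\in\Pi(C)$, write
$C=V_1\diag(p,1,\ldots,1)V_2$ with $V_1,V_2\in GL_n(\Z_p)$, and let $v_p$, $v'_p$ be the first
columns of $V_2^{-1}$, ${}^tV_1^{-1}$. So $v_p$ spans the kernel of $C$ modulo $p$. Writing (4.1) in
terms of $P[V_1]$ and $R[{}^tV_2]$, we find that
\begin{equation}
\X_p(C)=\Big\{\Big(\frac{\overline t_p}{p}\,v'_p\,{}^tv'_p,\ \frac{t_p}{p}\,v_p\,{}^tv_p\Big):\
t_p\in(\Z/p\Z)^{\times}\ \Big\},\tag{4.2}
\end{equation}
where $t_p\overline t_p\equiv1\ (p)$.

\begin{prop}
For real $s>n+1/2$, we have
$$\sum_C\K(T;C)(\det C)^{-s}\ll\prod_{p|\cont T}(1+p^{n-s}).$$
\end{prop}

\begin{proof}
Set $\kappa_p(C)=2\sqrt p$ if $p\in\Pi(C)$ and $p\nmid T[v_p]$, and otherwise set
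$\kappa_p(C)=\#\X_p(C)$. We first show that $\K(T;C)\le\prod_p\kappa_p(C)$.

Fix the components of $(P,R)$ outside $\Pi(C)$. By Lemma 6.4, the condition $\gamma(P,R)\in\beta$
either is never met, or amounts to prescribing the sign
$\prod_{p\in\Pi(C)}\big(\frac{t_p}{p}\big)$. In the latter case the sum over the remaining
components is, up to a factor of absolute value $1$,
$$\frac12\sum_{(t_p)}\Big(1\pm\prod_{p\in\Pi(C)}\Big(\frac{t_p}{p}\Big)\Big)
\prod_{p\in\Pi(C)}e_p\Big(\frac{\overline t_pS[v'_p]+t_pT[v_p]}{p}\Big).$$
This is half the sum or difference of a product of Kloosterman sums and a product of Sali\'e sums.
When $p\nmid T[v_p]$, the factor at $p$ in either product has absolute value at most $2\sqrt p$, by
the bounds of Weil and Sali\'e (see \cite{IK}). Estimating everything else trivially gives the
claim.

The number $\kappa_p(C)$ depends only on $GL_n(\Z_p)C$. The classes of $C$ correspond to the
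sublattices of finite index in $\Z^{1,n}$, and so our sum is at most
$$\prod_p\sum_{a\ge0}b_p(a)p^{-as},$$
where $b_p(a)$ is the sum of $\kappa_p(C)$ over the local classes with $p^a\parallel\det C$. By
Lemma 6.5,
$$b_p(a)\le4^n|N|_p^{-2d}p^{na}.$$
This bounds the factors at the primes $p|N$.

Suppose $p\nmid N$. Then $b_p(0)=1$, and the terms with $a\ge2$ contribute $O(p^{2n-2s})$. The
classes with $a=1$ correspond, through $v_p$, to the $(p^n-1)/(p-1)$ lines in $(\Z/p\Z)^n$. If
$p|\cont T$ then $b_p(1)=p^n-1$. If $p\nmid\cont T$, then $v\mapsto T[v]$ is a nonzero quadratic
polynomial modulo $p$, so it has at most $2p^{n-1}$ zeros. Hence in this case
$$b_p(1)\le2p^{n-1}+2\sqrt p\,\frac{p^n-1}{p-1}\le6p^{n-1/2}.$$
As $\sum_pp^{2n-2s}$ and $\sum_pp^{n-1/2-s}$ converge, the proposition follows.
\end{proof}

\begin{thm}
Suppose $F\in\M_k(N)$ has rank at least $r$, and fix $s>n+1/2$. Set $\Delta=\det T$ if $s\ge k$,
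and $\Delta=\mu_r(T)$ if $s<k$. Then for all $T>0$,
$$a(T)\ll(\det T)^{k-(n+1)/2}\,\Delta^{(s-k)/2}\prod_{p|\cont T}(1+p^{n-s}).$$
\end{thm}

\begin{proof}
Take $L>4n^2+2nk+2d+2+s$, and take $h\in\calS$ with $\widehat h(I)=1$. With $\phi$ as in
Proposition 2.1, Proposition 3.2 gives us
$$\phi*h=E\psi\quad\text{with }\psi\in\A.$$
Note that $\psi$ does not depend on $T$.

Set $g_T=m(T^{-1/2})$. Then $\phi(u(X)g_T)=(\det T)^{-k/2}F(X+iT^{-1})$. Since
$g_Tu(X')=u(X'[T^{-1/2}])g_T$, replacing $\phi$ by $\phi*h$ multiplies the $T$th Fourier coefficient
of this function of $X$ by $\widehat h(I)=1$. Thus
$$\frac{\exp(-2\pi n)\,a(T)}{(\det T)^{k/2}}
=N^{-d}\int_{X\bmod N}\ \sum_{\gamma\in\Gamma_{\infty}\backslash\Gamma}
w(\gamma u(X)g_T)\,\psi(u(X)g_T)\,e(-TX)\,dX.$$

Only those $\gamma$ with nonsingular lower left block contribute. Their cosets correspond to the
pairs $(C,R)$ for which (4.1) is integral for some $P$, and then there are $N^d$ such $P$ modulo
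$N$. We use the translates of $R$ by $N\Sym(\Z)$ to unfold the integral to $\Sym(\R)$, and then we
replace $X$ by $X-R$. Set $g_{C,X}=\iota_Cu(X)g_T$, so that
$$u(X-R)g_T=\gamma(P,R)^{-1}u(P)g_{C,X}.$$
The right-hand side above becomes
$$N^{-2d}\sum_C\sum_{(P,R)\in\X(C)}e(TR)\int_{\Sym(\R)}w(g_{C,X})\,
\psi\big(\gamma(P,R)^{-1}u(P)g_{C,X}\big)e(-TX)\,dX.$$
For $\beta\in\G$ we have a Fourier expansion
$$\psi(\beta^{-1}u(P)g)=\sum_{S\in\T}\psi_{\beta,S}(g)e(SP).$$
Sorting the pairs $(P,R)$ by the class of $\gamma(P,R)$, we obtain
\begin{equation}
a(T)\ll(\det T)^{k/2}\sum_C\K(T;C)\int_{\Sym(\R)}w(g_{C,X})
\sum_{\beta,S}|\psi_{\beta,S}(g_{C,X})|\,dX.\tag{4.3}
\end{equation}

Next we bound the inner sum. Write $g=u(X')m(Y^{1/2})\kappa$, where $Y=Y(g)$ and $\kappa$ lies in
the stabilizer of $iI$, which is compact. For $P_0\in\Sym(\R)$,
$$u(P+tP_0[Y^{1/2}])\,g=u(P)g\cdot\kappa^{-1}u(tP_0)\kappa.$$
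For $S\not=0$, take $P_0=S[Y^{1/2}]/\|S[Y^{1/2}]\|$ and integrate by parts $d+1$ times in the
direction $P_0[Y^{1/2}]$. Since $\psi\in\A$, this and the trivial estimate give
$$\psi_{\beta,S}(g)\ll(1+\|S[Y^{1/2}]\|)^{-d-1}\max_PH(u(P)g)^k$$
for all $S$. Hence by Lemmas 6.1(d) and 6.2,
\begin{equation}
\sum_{\beta,S}|\psi_{\beta,S}(g)|\ll(\det Y)^{k/2}\mu_r(Y)^{-k/2}\,\vartheta(Y)^{2nk+2d+2}.\tag{4.4}
\end{equation}

Now substitute $X=X_0[T^{-1/2}]$, so $dX=(\det T)^{-(n+1)/2}dX_0$. The lower blocks of $g_{C,X}$
are $CT^{-1/2}$ and $CT^{-1/2}X_0$. So with $Y=Y(g_{C,X})$ and $\tau=\tau(g_{C,X})$, we have
$$Y=(I+X_0^2)^{-1}[T^{1/2}C^{-1}],\qquad\tau=\det(I+X_0^2)^{-1}\le1.$$
Since $I\le I+X_0^2\le\tau^{-1}I$, it follows that
$$\det Y=\tau c^{-2}\det T,\qquad Y\ge\tau\,T[C^{-1}].$$
We claim that
\begin{equation}
\mu_r(Y)^{-k/2}\le\vartheta(Y)^s\,\tau^{-nk/2}\,(\Delta/c^2)^{(s-k)/2}.\tag{4.5}
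\end{equation}
By Lemma 6.1(a), we have $\mu_r(Y)^{-1/2}\le\vartheta(Y)$ and
$\vartheta(Y)^{-2}\le\det Y\le c^{-2}\det T$. When $s\ge k$, these give
$$\mu_r(Y)^{-k/2}\le\vartheta(Y)^s\vartheta(Y)^{k-s}\le\vartheta(Y)^s(c^{-2}\det T)^{(s-k)/2},$$
which implies (4.5). When $s<k$, they give
$$\mu_r(Y)^{-k/2}\le\vartheta(Y)^s\mu_r(Y)^{(s-k)/2}.$$
Any sublattice of $C^{-1}\Z^n$ meets $\Z^n$ in a sublattice of index at most $c$, so
$$\mu_r(Y)\ge\tau^r\mu_r(T[C^{-1}])\ge\tau^nc^{-2}\mu_r(T),$$
and again (4.5) follows.

By (4.4), (4.5) and our choice of $L$, the integral in (4.3) is
$$\ll(\det T)^{k/2-(n+1)/2}\,\Delta^{(s-k)/2}\,c^{-s}\int_{\Sym(\R)}\tau^{L-nk/2}\,dX_0.$$
The last integral converges, since $\tau\ll(1+\|X_0\|^2)^{-1}$ and $L-nk/2>d$. Summing over $C$
with Proposition 4.1 proves the theorem.
\end{proof}

\begin{cor}
Let $F\in\M_k(N)$ and $\eps>0$. Then for all $T>0$,
$$a(T)\ll\begin{cases}
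(\det T)^{k/2-1/4+\eps}&\text{if $k\le n+1/2$,}\\
(\det T)^{k/2}\prod_{p|\cont T}(1+1/p)&\text{if $k=n+1$,}\\
(\det T)^{k-(n+1)/2}&\text{if $k\ge n+3/2$.}\end{cases}$$
\end{cor}

\begin{proof}
Apply Theorem 4.2 with $r=0$. When $k\le n+1/2$, take $s=n+1/2+\eps$. The product over $p$ is
$O((\cont T)^{\eps/2})$, and $\cont T\le N\mu_1(T)\ll(\det T)^{1/n}$. When $k\ge n+1$, take $s=k$.
For $k\ge n+3/2$ the product over $p$ is bounded.
\end{proof}

For $Q$ a positive definite integral symmetric matrix of size $m$, let $r(Q,T)$ be the number of
$V\in\Z^{m,n}$ with $Q[V]=T$, and let $r(\gen Q,T)$ be Siegel's weighted average of these numbers
over the genus of $Q$. Recall that $\Theta_Q(Z)=\sum_Tr(Q,T)e(TZ)$ lies in $\M_{m/2}(N)$ for suitable
$N$, and that its constant terms at the cusps depend only on the genus of $Q$ (see \cite{Ki3}).

\begin{cor}
Let $\eps>0$.
\begin{enumerate}
\item[(a)] Suppose $k\ge n+1$ and $F\in\M_k(N)$ has rank at least $r$, where $r\ge1$. Then for all
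$T>0$,
$$a(T)\ll(\det T)^{k-(n+1)/2}\mu_r(T)^{(2n+1-2k)/4+\eps}.$$
\item[(b)] Fix $Q$ of size $m\ge2n+2$. Then for all integral $T>0$,
$$r(Q,T)=r(\gen Q,T)+O\big((\det T)^{(m-n-1)/2}(\min T)^{(2n+1-m)/4+\eps}\big).$$
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $\eps<1/2$. For (a), take $s=n+1/2+\eps$ in Theorem 4.2, and note that
$\cont T\le N\mu_1(T)\ll\mu_r(T)^{1/r}$ by Hermite's inequality. For (b), apply (a) with $r=1$ to
$\Theta_Q-\Theta_{Q'}$ for each class $Q'$ in the genus of $Q$, and average.
\end{proof}

\bigskip
\section{Forms satisfying Hecke's bound}
\smallskip

We first show that in weight $n+1$, the product over $p$ in Corollary 4.3 cannot be dropped for any
form having a nonzero constant term.

\begin{prop}
Suppose $k=n+1$ and $F\in\M_k(N)$ satisfies (1.1). Then the constant term of $F|\gamma$ vanishes for
every $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
Here $k$ is an integer, so we can work in $G$. Each $R\in\Sym(\Q)$ equals $C^{-1}D$ for a coprime
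symmetric pair $(C\ D)$ with $\det C>0$, and this pair is unique up to left multiplication by
$SL_n(\Z)$. The rows of $C$ are a basis for
$$\Lambda(R)=\{x\in\Z^{1,n}:\ xR\in\Z^{1,n}\ \}.$$
Take $\gamma\in\Gamma$ with lower blocks $(C\ D)$. Set $\nu(R)=\det C$, and let $a_0(R)$ be the
constant term of $F|\gamma^{-1}$. Both depend only on $R$.

With $P$ as in (4.1) and $t>0$, we have
$$F(tZ-R)=\nu(R)^{-k}\det(tZ)^{-k}\,(F|\gamma^{-1})\big(P-t^{-1}Z^{-1}[C^{-1}]\big).$$
So as $t\to0$, $t^{nk}F(tZ-R)$ tends to $\nu(R)^{-k}a_0(R)(\det Z)^{-k}$, locally uniformly in $Z$.

To remove the singular terms we apply the operator
$\det\big(\frac{1+\delta_{ij}}{2}\frac{\partial}{\partial Z_{ij}}\big)$. It multiplies $e(TZ)$ by
$(2\pi i)^n\det T$, and by Cayley's identity it takes $(\det Z)^{-k}$ to
$(\det Z)^{-k-1}\prod_{j=0}^{n-1}(j/2-k)$. Evaluating at $Z=iI$ gives
\begin{equation}
\lim_{t\to0}t^{n(k+1)}\sum_{T>0}(\det T)\,a(T)\,e(-TR)\exp(-2\pi t\tr T)
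=\lambda\,\nu(R)^{-k}a_0(R),\tag{5.1}
\end{equation}
where $\lambda\not=0$ depends only on $n$.

Now suppose some constant term is nonzero. Every coset of $\Gamma(N)$ contains a matrix with
nonsingular lower left block. (Indeed, we can replace $C$ by $C+xD$ for any $x\in N\Z$, and the
polynomial $\det(C+xD)$ does not vanish at $x=i$.) Left multiplication of $\gamma$ by
$m(\diag(-1,1,\ldots,1))$ changes the sign of $\det C$, and changes the constant term of
$F|\gamma^{-1}$ by at most a sign. So $a_0(R_0)\not=0$ for some $R_0$. Let $\gamma_0$ be a
corresponding element of $\Gamma$, with lower blocks $(C_0\ D_0)$.

Let $q$ be a product of distinct primes $p\equiv1\ (N\nu(R_0))$, and take $R=NM/q$ with
$M\in\Sym(\Z)$. So $\nu(R)=\prod_{p|q}p^{\rank_pM}$, where $\rank_p$ is the rank modulo $p$. We
claim that
\begin{equation}
\nu(R_0+R)=\nu(R_0)\nu(R),\qquad a_0(R_0+R)=a_0(R_0).\tag{5.2}
\end{equation}
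The denominators of $R_0$ and $R$ are coprime, so $\Lambda(R_0+R)=\Lambda(R_0)\cap\Lambda(R)$, and
this has index $\nu(R)$ in $\Lambda(R_0)$. Hence the pair $(C\ D)$ attached to $R_0+R$ has $C=VC_0$,
with $V$ integral and $\det V=\nu(R)\equiv1\ (N)$. As $SL_n(\Z)$ maps onto $SL_n(\Z/N\Z)$, we can
assume $V\equiv I\ (N)$. The matrix $CR=D-VD_0$ is integral and equals $NCM/q$, so it is divisible
by $N$. Thus $(C\ D)\equiv(C_0\ D_0)\ (N)$. This means that $\gamma\in u(X)\gamma_0\Gamma(N)$ for
some $X\in\Sym(\Z)$ (cf.\ Proposition 3.3 of \cite{Wal}), and (5.2) follows.

We now sum (5.1) over the $q^d$ points $R_0+NM/q$, with $M$ varying modulo $q$. Up to normalization,
this applies the Hecke operator $U(q)$ to $F(Z-R_0)$. As in \cite{Wal}, we sort the terms by their
ranks modulo the primes dividing $q$. There are $p^n-1$ symmetric matrices of rank $1$ modulo $p$.
So by (5.2), the sum of the right-hand sides has absolute value
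$$|\lambda a_0(R_0)|\,\nu(R_0)^{-k}\prod_{p|q}\ \sum_{M\in\Sym(\Z/p\Z)}p^{-(n+1)\rank M}
\gg\prod_{p|q}\Big(1+\frac1{2p}\Big).$$
On the left-hand side only the terms with $T\in q\T$ survive, each multiplied by $q^d$. Since
$n(k+1)=d+n(1+k/2)$, the hypothesis (1.1) bounds this side by a constant times
$$\limsup_{t\to0}\ (qt)^d\sum_{T'\in qt\T,\ T'>0}(\det T')^{1+k/2}\exp(-2\pi\tr T').$$
These are Riemann sums for a convergent integral, and their limit does not depend on $q$. Hence
$\prod_{p|q}(1+1/(2p))$ is bounded independently of $q$. This contradicts Dirichlet's theorem that
$\sum1/p$ diverges over the primes $p\equiv1\ (N\nu(R_0))$.
\end{proof}

For the larger weights we quote Theorem 1.2 of Das \cite{Da}, which for integral $k>n+1$ is due to
B\"ocherer and Kohnen \cite{BK2}:
\begin{equation}
\parbox{0.85\textwidth}{\it If $k\ge n/2$, $F\in\M_k(N)$, and $a(T)\ll(\det T)^{\alpha}$ for all
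$T>0$ with some $\alpha<k-(n+1)/2$, then $F$ is a cusp form.}\tag{5.3}
\end{equation}

\begin{thm}
Let $F\in\M_k(N)$.
\begin{enumerate}
\item[(a)] If $k<n+1$, then $F$ satisfies Hecke's bound (1.1).
\item[(b)] If $k=n+1$, then $F$ satisfies (1.1) if and only if its constant term vanishes at every
cusp.
\item[(c)] {\rm(\cite{BK2}, \cite{Da})} If $k>n+1$, then $F$ satisfies (1.1) if and only if it is a
cusp form.
\end{enumerate}
\end{thm}

\begin{proof}
Note that $\det T$ and $\mu_1(T)$ are bounded below for $T\in\T$, $T>0$. So (a) follows from
Corollary 4.3. Part (b) follows from Corollary 4.4(a) with $r=1$, together with Proposition 5.1.
Cusp forms satisfy (1.1), and $k/2<k-(n+1)/2$ when $k>n+1$, so (c) follows from (5.3).
\end{proof}

\begin{cor}
\mbox{}
\begin{enumerate}
\item[(a)] Suppose $k\ge n+1/2$ and $F\in\M_k(N)$ is not a cusp form. Then
$$\inf\{\alpha:\ a(T)\ll(\det T)^{\alpha}\text{ for all }T>0\ \}=k-\frac{n+1}{2}.$$
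\item[(b)] Hecke's bound characterizes the cusp forms in $\M_k(N)$ for every $N$ if and only if
either $k>n+1$, or $n=1$ and $k=2$.
\end{enumerate}
\end{cor}

\begin{proof}
When $k=n+1/2$ we have $k/2-1/4=k-(n+1)/2$. So (a) follows from Corollary 4.3 and (5.3).

In (b), the conditions are sufficient by Theorem 5.2. When $k<n+1$, the form $\theta^{2k}$ satisfies
(1.1) and is not a cusp form. Finally, suppose $k=n+1$ and $n\ge2$. The binary forms $x^2+14y^2$
and $2x^2+7y^2$ lie in the same genus, and hence so do
$$Q=\diag(1,14,I_{2n}),\qquad Q'=\diag(2,7,I_{2n}).$$
By Theorem 5.2(b), $\Theta_Q-\Theta_{Q'}$ satisfies (1.1). Its coefficient at the singular matrix
$\diag(1,0,\ldots,0)$ is $(4n+2)-4n=2$, so it is not a cusp form.
\end{proof}

\bigskip
\section{Lemmas}
\smallskip

\begin{lem}
Let $Y>0$.
\begin{enumerate}
\item[(a)] For $0\le r\le n$, we have $\vartheta(Y)\ge\mu_r(Y)^{-1/2}$.
\item[(b)] If $0<t\le1$ and $Y'\ge tY$, then $\vartheta(Y')\le t^{-n/2}\vartheta(Y)$.
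\item[(c)] As functions of $g\in G$, we have $\D\big(\vartheta(Y(g))\big)\ll\vartheta(Y(g))$.
\item[(d)] We have $\sum_{S\in\T}(1+\|S[Y^{1/2}]\|)^{-d-1}\ll\vartheta(Y)^{2d+2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Poisson summation gives $\vartheta(Y)=(\det Y)^{-1/2}\vartheta(Y^{-1})\ge(\det Y)^{-1/2}$. Applying
this to the sublattices of rank $r$ proves (a). Also,
$$\vartheta(Y')\le\vartheta(tY)=t^{-n/2}(\det Y)^{-1/2}\vartheta(t^{-1}Y^{-1})\le t^{-n/2}\vartheta(Y),$$
which is (b).

(c) Write $g=u(X)m(V)\kappa$ with $\kappa$ fixing $iI$. Then $Y(gg')[x]=Y(\kappa g')[{}^tVx]$ and
$Y(g)[x]=|{}^tVx|^2$. As $\kappa$ lies in a compact group, $\D(Y(g)[x])\ll Y(g)[x]$ uniformly in
$x$. Hence $\D\exp(-\pi Y(g)[x])\ll\exp(-\pi Y(g)[x]/2)$. Now sum over $x$ and use (b).

(d) Since $\|S[Y^{1/2}]\|^2=\tr(SYSY)$, the sum is unchanged when $Y$ is replaced by $Y[V]$ with
$V\in GL_n(\Z)$. So we can assume $Y$ is reduced. Then $Y\gg\mu_1(Y)I\ge\vartheta(Y)^{-2}I$, so
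$$1+\|S[Y^{1/2}]\|\gg\vartheta(Y)^{-2}(1+\|S\|).$$
As $\T$ is a lattice of rank $d$, (d) follows.
\end{proof}

\begin{lem}
For $g\in G$ and $Y=Y(g)$, we have
$$H(g)\ll(\det Y)^{1/2}\mu_r(Y)^{-1/2}\,\vartheta(Y)^{2n}.$$
\end{lem}

\begin{proof}
Both sides are left invariant under $\Gamma_{\infty}$, so we can assume $Y$ is reduced, with diagonal
part $y$. Then $g=u(X)m(y^{1/2})\omega$ with $\omega$ in a fixed compact set, and by (2.2) it
suffices to bound $H(u(X)m(y^{1/2}))$.

In a suitable ordering of the standard basis of $\bigwedge^{n-r}\R^{1,2n}$, the matrix of $u(X)$ is
triangular with $1$'s on the diagonal. So it takes a nonzero integral vector to a vector having some
coordinate that is a nonzero integer. The matrix of $m(y^{1/2})$ is diagonal. Hence
$H(u(X)m(y^{1/2}))$ is at most the product of the $n-r$ largest of the $2n$ numbers $y_i^{\pm1/2}$.

The $n$ largest of these numbers are the $\max(y_i,y_i^{-1})^{1/2}$, and by Lemma 6.1(a),
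$$\max(y_i,y_i^{-1})^{1/2}\le y_i^{1/2}\max(1,y_1^{-1})\le y_i^{1/2}\vartheta(Y)^2.$$
So $H(g)\ll(y_{r+1}\cdots y_n)^{1/2}\vartheta(Y)^{2n}$. Finally, $y_1\cdots y_n\ll\det Y$, and
$\mu_r(Y)\le y_1\cdots y_r$ by Hadamard's inequality.
\end{proof}

\begin{lem}
For $L>4n^2$, the series $\sum_{\gamma\in\Gamma_{\infty}\backslash\Gamma}\vartheta(Y(\gamma g))^{-L}$
converges locally uniformly, and it is bounded on $G$.
\end{lem}

\begin{proof}
Take $x\ge1$. We show that at most $O(x^{4n^2})$ cosets satisfy $\vartheta(Y(\gamma g))\le x$,
uniformly in $g$.

In each such coset choose $\gamma$ so that $Y=Y(\gamma g)$ is reduced. Then $Y\gg x^{-2}I$ by Lemma
6.1(a). The lower rows $v_1,\ldots,v_n$ of $\gamma g$ have Gram matrix $Y^{-1}$, so they lie in a
ball of radius $x'$ about the origin, where $1\le x'\ll x$. Divide this ball into $O(x^{4n})$ cells
of diameter less than $1/x'$.

Suppose a second such coset gives rows $v'_1,\ldots,v'_n$, with $v_i$ and $v_i'$ in the same cell
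for each $i$. The symplectic form is integral on $\Z^{1,2n}g$, and $\langle v_i,v_j\rangle=0$. Hence
$\langle v'_i,v_j\rangle=\langle v'_i-v_i,v_j\rangle$ is an integer of absolute value less than $1$,
so it is $0$. Thus the $v_i$ and the $v_i'$ span the same maximal isotropic subspace, and the two
cosets are equal. This proves the bound on the number of cosets.

Summing over dyadic ranges of $\vartheta$ shows that the series is bounded. The convergence is
locally uniform because for $g'$ in a compact set we have $Y(\gamma gg')\asymp Y(\gamma g)$, so that
Lemma 6.1(b) applies.
\end{proof}

\begin{lem}
Suppose $(P,R),(P',R')\in\X(C)$ have the same components at all primes outside $\Pi(C)$, and let
$t_p,t'_p$ be their parameters in (4.2). Then $\gamma(P,R)$ and $\gamma(P',R')$ have the same class
in $\G$ if and only if
$$\prod_{p\in\Pi(C)}\Big(\frac{t_p}{p}\Big)=\prod_{p\in\Pi(C)}\Big(\frac{t'_p}{p}\Big).$$
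\end{lem}

\begin{proof}
The components at the primes dividing $N$ agree, so the two matrices (4.1) are congruent modulo $N$.
Hence the two classes are equal or differ by $(I,-1)$. Accordingly, in weight $1/2$ we have
$$\theta|\gamma(P',R')^{-1}=\pm\,\theta|\gamma(P,R)^{-1},$$
with the plus sign exactly when the classes are equal. We find the sign by comparing one Fourier
coefficient.

For $v\in\Q^n$, let $\mathfrak g(R,v)$ be the mean value of the periodic function
$e({}^tvx-R[x])$ on $\Z^n$. So $\mathfrak g(R,v)=\mathfrak g(R,-v)$, and
$$\mathfrak g(R,v)=\prod_p\mathfrak g_p(R,v),\qquad
\mathfrak g_p(R,v)=\int_{\Z_p^n}e_p({}^tvx-R[x])\,dx.$$
We have $\gamma(P,R)^{-1}=u(-R)\iota_C^{-1}u(-P)$ and $\iota_C^{-1}Z=-(Z[C])^{-1}$. Thus Poisson
summation gives
$$\theta|\gamma(P,R)^{-1}(Z)=\lambda_C\sum_{v\in\Q^n}\mathfrak g(R,v)\,e(-P[Cv]/4)\,e(Z[Cv]/4),$$
where $\lambda_C\not=0$ depends only on $\iota_C$.

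For $p\in\Pi(C)$, (4.2) shows that $\mathfrak g_p(R,0)$ is a quadratic Gauss sum, equal to
$\big(\frac{t_p}{p}\big)$ times a nonzero number depending only on $p$. Take $v$ with
$\mathfrak g(R,v)\not=0$. Removing from $v$ its $p$-primary part modulo $\Z^n$ for each
$p\in\Pi(C)$, we can assume that $v$ is integral at these primes, and still have
$\mathfrak g(R,v)\not=0$. Since $R$ and $R'$ agree at the other primes,
$$\mathfrak g(R',v)=\mathfrak g(R,v)\prod_{p\in\Pi(C)}\Big(\frac{t_pt'_p}{p}\Big).$$

Only $\pm v$ contribute to the Fourier coefficient at $S=\frac14Cv\,{}^t(Cv)$, and they contribute
equally. So this coefficient is nonzero, and therefore $S\in\T$. It remains to check that
$e(SP)=e(SP')$. For $p\not\in\Pi(C)$ we have $P'-P\in N\Sym(\Z_p)$, so $e_p(SP)=e_p(SP')$. For
$p\in\Pi(C)$ both of these equal $1$, because $p$ is odd, $v$ is integral at $p$, and $P[C]$,
$P'[C]$ are integral. The lemma follows.
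\end{proof}

\begin{lem}
Let $p$ be prime and $a\ge0$. With $C$ varying over the classes $GL_n(\Z_p)C$ of matrices over
$\Z_p$ with $p^a\parallel\det C$, we have
$$\sum_C\#\X_p(C)\le4^n|N|_p^{-2d}p^{na}.$$
\end{lem}

\begin{proof}
Suppose $C$ has elementary divisors $p^{a_1},\ldots,p^{a_n}$ with $a_1\le\cdots\le a_n$. Reducing to
diagonal $C$, we see that there are $p^{\sum_i(n-i+1)a_i}$ classes $R\in\Sym(\Q_p)/\Sym(\Z_p)$ with
$CR$ integral. Since $R$ determines $P$ modulo $\Sym(\Z_p)$,
$$\#\X_p(C)\le|N|_p^{-2d}\,p^{\sum_i(n-i+1)a_i}.$$

The number of classes with these elementary divisors is the index in $GL_n(\Z_p)$ of the subgroup of
$V$ with $p^{a_j-a_i}|V_{ij}$ for all $i<j$. The matrices over $\Z_p$ meeting these divisibility
conditions have measure $p^{-\sum_i(2i-n-1)a_i}$. A proportion at least $(1-1/p)^n$ of them is
invertible, as we see by choosing the diagonal entries in turn so that the leading principal minors
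are units. Hence there are at most $2^np^{\sum_i(2i-n-1)a_i}$ such classes.

So these classes contribute at most
$$2^n|N|_p^{-2d}\,p^{\sum_iia_i}=2^n|N|_p^{-2d}\,p^{na}\prod_{i<n}p^{-(n-i)a_i}.$$
Summing over $a_1,\ldots,a_{n-1}\ge0$ proves the lemma.
\end{proof}

\end{document}
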